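# The rational homotopy of $C_p$-equivariant $TOP/O$, by coning and counting ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of O. H. Wang's computation of $[S^V,TOP/O]^{C_p}\otimes\mathbb Q$, for every prime $p$ and every representation $V$. Explicit homotopies reduce the problem to homeomorphisms of a lens space. Non-equivariant surgery counts ranks, and stability in the representation follows from the multiplicativity of the signature. No equivariant PL topology or equivariant infinite loop space theory is used.

## 1. Introduction

Let $G=C_p$. For an orthogonal representation $V$, write $SV$, $DV$ and $S^V$ for its unit sphere, unit disc and one-point compactification. Let $O_G$ and $TOP_G$ be the colimits over $V$ of the groups of equivariant isometries and homeomorphisms of $V$.

The $G$-space $TOP/O$ is the fibre of the map $BO\to BTOP$ of classifying spaces for stable $G$-bundles. It classifies stable $G$-smoothings [L]. We use only three features of this definition:

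- its underlying space is the ordinary $TOP/O$;
- its fixed set is the fibre $TOP_G/O_G$ of $BO_G\to BTOP_G$;
- Whitney sum makes the set $[X,TOP/O]^G$ of based $G$-homotopy classes an abelian group.

For odd $p$, let $\tau$ be the order of $2$ in $\mathbb F_p^\times$. Let $\mathcal E_p$ be a rational vector space of dimension $(p-1)/(2\tau)$ if $\tau$ is odd, and $0$ if $\tau$ is even.

**Theorem** (Wang [W1]). *Let $j=\dim V^G$. If $p=2$, then $[S^V,TOP/O]^G\otimes\mathbb Q=0$. If $p$ is odd, then*
$$[S^V,TOP/O]^G\otimes\mathbb Q\cong\begin{cases}\mathcal E_p& j=1,2,\\ \mathbb Q& j\equiv3 \pmod 4,\\ 0&\text{otherwise.}\end{cases}$$

The space $\mathcal E_p$ was found by Ewing [E]. Schultz [S] and Wang [W2] used it to construct exotic equivariant smoothings. The proof in [W1] is the only proof of the theorem known to me.

**What is new** is the proof, which assumes none of the specialized results on which [W1] rests.

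| Input to [W1] | Replacement here |
|---|---|
| Madsen–Rothenberg's comparisons of $TOP_G$, $PL_G$ and block automorphisms [MR2, MR3] | Explicit homotopies (§3) and the surgery sequence |
| Their stability theorem for $PL_G(V)$ [MR1] | The signature of a product (Lemma 4(b)) |
| Cappell–Weinberger's rational splitting [CW] | A rank count and two numerical invariants (§§4–5) |
| The analysis of suspension on structure sets of $\mathbb RP^n$ [MR2] | Rational acyclicity of $\mathbb RP^{2i}$ |
| Ewing's theorem [E] | A short direct proof (§6) |
| An equivariant delooping of $TOP/O$ | Whitney sum alone (§7) |

Two choices make this possible. We use a model in which stabilization is literally a product with an identity map. We also choose dimensions in which no surgery obstruction has to be computed. The one cost is that the surgery sequence is used in its bounded form.

Several ideas have predecessors. The use of bounded homeomorphisms and the first half of Lemma 1 go back to Anderson–Hsiang [AH]. The isomorphism in Lemma 2 is a version of Weiss–Williams [WW, 1.14]. Signatures of lens space block bundles appear in [CW, MR2], and the join formula for fake lens spaces is Wall's [Wa1, §14E]. I claim no novelty for the number theory in §6. What we need of these is proved below.

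## 2. Standard results used

A subscript $\mathbb Q$ means $\otimes\,\mathbb Q$. For odd $p$, put $r=(p-1)/2$ and $\zeta=e^{2\pi i/p}$, and fix a generator $g\in G$. We use Bott periodicity, Serre's finiteness theorem, Dirichlet's theorem that $L(1,\chi)\neq0$, and the following results.

**(A) Smoothing** [KM, KS]. The ordinary space $TOP/O$ is connected and has finite homotopy groups. In particular, topological manifolds have rational Pontryagin classes.

**(B) Surgery** [Wa1; KS; FP, §§10–11; R]. Let $M$ be a closed connected manifold of dimension $d-1\ge5$, with fundamental group $G$ and orientation character $\omega$. For $n\geq1$, let $\mathcal S^k_n$ be the simple topological structure set of $D^n\times M\times\mathbb R^k$, relative to the boundary and bounded over $\mathbb R^k$. There is an exact sequence of groups
$$\mathcal N_{n+1}\to L^{\langle2-k\rangle}_{n+d}(\mathbb ZG,\omega)\to\mathcal S_n^k\to\mathcal N_n\to L^{\langle 2-k\rangle}_{n+d-1}(\mathbb ZG,\omega),\tag{1}$$
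where $L^{\langle2\rangle}=L^s$ and $(\mathcal N_n)_{\mathbb Q}=\bigoplus_iH^{4i-n}(M;\mathbb Q)$. Crossing with $\mathbb R$ gives a map of these sequences. It is the identity on $\mathcal N_*$ and a rational isomorphism on $L$-groups. We also use the bounded $s$-cobordism theorem: a bounded $h$-cobordism of dimension at least $6$ with zero torsion is a bounded product.

**(C) $L$-groups** [Wa1, §13A; Wa2]. For $p=2$ and $\omega$ nontrivial, all the groups $L^s_*(\mathbb ZG,\omega)$ are finite. For odd $p$, those of odd degree are finite. In degrees $\equiv2\pmod4$, the multisignature is a rational isomorphism to the purely imaginary virtual characters. These have rank $r$ and are determined, through Galois conjugation, by their value at $g$.

**(D) Signatures, for odd $p$** [AS, §§6–7; Wa1, §§13B, 14B]. The $g$-signature of compact oriented $G$-manifolds is additive under gluing along boundary components, and multiplicative on products of closed manifolds. If $E$ is a closed oriented odd-dimensional free topological $G$-manifold, then some number $\nu>0$ of copies of $E$ bound a free $G$-manifold $Y$, which can be taken smooth if $E$ is smooth. The number
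$$\rho(E)=\operatorname{sign}(g,Y)/\nu\in\mathbb C$$
depends only on $E$.

For a closed smooth $X$, the number $\operatorname{sign}(g,X)$ is a sum over the fixed components. Suppose a component $F$ is stably parallelizable, with normal bundle $\bigoplus_{a=1}^r\xi_a$, where $g$ acts on $\xi_a$ by $\zeta^a$. If $\xi_a$ has Chern roots $y_{ab}$, then $F$ contributes
$$\pm\Big\langle\prod_{a,b}\coth(y_{ab}+\pi ia/p),[F]\Big\rangle.\tag{2}$$

## 3. From representations to lens spaces

The letters $W,W'$ denote nonzero representations without trivial summands. Let $A(V)$ be the group of $G$-homeomorphisms of $V$ that fix $V^G$ pointwise, with the compact-open topology. Put
$$A=\operatorname{colim}_VA(V),\qquad O'=\operatorname{colim}_WO_G(W).$$
Restriction to the fixed set is split, so $\pi_mTOP_G=\pi_mA\oplus\pi_mTOP$ and $\pi_mO_G=\pi_mO'\oplus\pi_mO$. By (A), our task is to compute
$$J_m:(\pi_mO')_{\mathbb Q}\to(\pi_mA)_{\mathbb Q}.$$

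Let $H_k(W)$ be the group of $G$-homeomorphisms of $SW\times\mathbb R^k$ that are *bounded*, meaning that they change the $\mathbb R^k$-coordinate by a bounded amount. Families and homotopies in $H_k(W)$ are required to be uniformly bounded.

The *cone* of $f\in H_k(W)$ is the self-map of $W\oplus\mathbb R^k$ given by
$$\hat f(tw,tx)=t\,f(w,x)\quad(t>0,\ |w|=1),\qquad \hat f(0,x)=(0,x).$$
It preserves $|w|$ and moves $(w,x)$ by at most a constant times $|w|$, so it is a homeomorphism. Conversely, every positively homogeneous $G$-homeomorphism with these two properties is a cone.

Both properties survive taking a product with an identity map. Coning therefore makes the $H_k(W)$ a system of subgroups of the $A(V)$ that is closed under stabilization. Adding $\mathbb R$ sends $f$ to $f\times\mathrm{id}$. Adding $W'$ sends $f$ to the *join* $f*W'\in H_k(W\oplus W')$, whose cone is $\hat f\times\mathrm{id}_{W'}$.

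**Lemma 1.** *Coning induces an isomorphism $\operatorname{colim}_{W,k}\pi_mH_k(W)\cong\pi_mA$ for all $m\ge0$.*

*Proof.* Let $V=W\oplus\mathbb R^k$, and let $B(V)$ consist of the positively homogeneous elements of $A(V)$. The inclusions
$$H_k(W)\subset B(V)\subset A(V)$$
commute with stabilization. The homotopy $(|v|/|hv|)^t\,h(v)$ retracts $B(V)$ onto its norm-preserving subgroup $B_1(V)$. This is the group of $G$-homeomorphisms of $SV$ that fix $S^{k-1}$ pointwise.

*The first inclusion is bijective on $\pi_m$.* Radial projection identifies $SV\setminus S^{k-1}$ with $SW\times\mathbb R^k$. View a compact family in $B_1(V)$ as a family of maps $(w,x)\mapsto(w',x')$ of this cylinder. They fix the sphere at infinity. So there are radii $0=R_0<R_1<\cdots$, with gaps at least $1$, such that all members of the family and their inverses satisfy
$$|x|\le R_{i-1}\Rightarrow|x'|\le R_{i},\qquad |x|\ge R_i\Rightarrow\angle(x,x')\le1/i\qquad(i\geq1).$$

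Let $\phi$ be the radial homeomorphism of $\mathbb R^k$ that takes $[R_i,R_{i+1}]$ linearly onto $[i,i+1]$. After conjugation by $\phi$, the change of radius is at most $3$, and the change of direction contributes a distance of at most $2$. So the conjugated family is uniformly bounded.

The maps $(1-t)\,\mathrm{id}+t\phi$ are $1$-Lipschitz radial homeomorphisms. Conjugation by them is a homotopy in $B_1(V)$ that fixes the identity and keeps uniformly bounded subfamilies uniformly bounded. Applying this to spheres gives surjectivity, and applying it to null-homotopies gives injectivity.

*The second inclusion is bijective on $\pi_m$ in the colimit.* Let
$$q(v)=\frac{(v,\,1-|v|^2/4)}{1+|v|^2/4}\in S(V\oplus\mathbb R)$$
be inverse stereographic projection. One-point compactification defines a map $\kappa:A(V)\to B_1(V\oplus\mathbb R)$, with $\kappa(h)(t\,q(v))=t\,q(hv)$. For $h\in B_1(V)$ we have $\kappa(h)=h\times\mathrm{id}$. This proves injectivity.

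For surjectivity, we deform $\kappa(h)$ to $h\times\mathrm{id}$ inside $A(V\oplus\mathbb R)$ by moving the cone point to infinity. Let $T_\lambda$ be translation by $(0,\lambda)$. For $\lambda\ge1$ put
$$h^\lambda(v)=h(\lambda v)/\lambda,\qquad h_\lambda=T_\lambda^{-1}\kappa(h^\lambda)T_\lambda.$$
Conjugation by $T_t$, $0\le t\le1$, joins $\kappa(h)$ to $h_1$. Moreover $h_\lambda e_\lambda=e_\lambda(h\times\mathrm{id})$, where
$$e_\lambda(v,s)=(\lambda+s)\,q(v/\lambda)-(0,\lambda)\qquad(s>-\lambda).$$
As $\lambda\to\infty$, the embeddings $e_\lambda$ and their inverses tend to the identity uniformly on compact sets. So $h_\infty=h\times\mathrm{id}$ completes a homotopy that is continuous in $(h,\lambda)$ and fixes the identity. ∎

Now consider bounded $G$-homeomorphisms of $D^m\times SW\times\mathbb R^k$ that are the identity over $\partial D^m$. Let $\Gamma_m^k(W)$ be the group of their concordance classes, where concordances are also bounded, equivariant and the identity over $\partial D^m$. Put $\Gamma_m(W)=\operatorname{colim}_k\Gamma^k_m(W)$.

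In this colimit, *concordance is the same as isotopy*. Indeed, extend a concordance from $f$ to $f'$ constantly from $[0,1]$ to $\mathbb R$. Sliding it from $+\infty$ to $-\infty$ gives a bounded isotopy from $f\times\mathrm{id}_{\mathbb R}$ to $f'\times\mathrm{id}_{\mathbb R}$.

Extend a representative $f$ by the identity over $\mathbb R^m\supset D^m$. It becomes an element of $H_{m+k}(W)$, and $f*W'$ is again supported over $D^m$. Joins preserve isotopies, so they define homomorphisms $\Gamma_m(W)\to\Gamma_m(W\oplus W')$.

Finally, a family $(h_u)_{u\in D^m}$ representing an element of $\pi_mH_k(W)$ has a *graph* $\gamma(h)(u,z)=(u,h_uz)$, where $z\in SW\times\mathbb R^k$.

**Lemma 2.** *Graphs define an isomorphism $\operatorname{colim}_k\pi_mH_k(W)\cong\Gamma_m(W)$ that commutes with joins. Hence $\pi_mA\cong\operatorname{colim}_W\Gamma_m(W)$.*

*Proof.* Add a collar to $D^m$, enlarging it to the radial compactification of $\mathbb R^m$. Introduce new stabilizing coordinates $y\in\mathbb R^m$. For a representative $f$ and $0\le t\le1$, put
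$$\Lambda_t(u,z,y)=(u+ty,\ z,\ (1-t)y-tu),\qquad f_t=\Lambda_t^{-1}(f\times\mathrm{id}_{\mathbb R^m})\Lambda_t .$$
The map $\Lambda_t$ is invertible because $1-t+t^2>0$. The maps $f_t$ are uniformly bounded. They are the identity where $|u+ty|\ge1$, so they extend by the identity over the boundary of the enlarged disc.

We have $f_0=f\times\mathrm{id}$, while $f_1$ preserves $u$. Thus $f_1$ is the graph of a family $s(f)$ in $H_{k+m}(W)$. This proves surjectivity.

If $f=\gamma(h)$, then $f_t(u,z,y)=(u,h_{u+ty}z,y)$ is a graph for every $t$. So $s(f)$ is homotopic to the stabilization of $h$. If $f$ is trivial in $\Gamma_m(W)$, then after increasing $k$ it is isotopic to the identity. Applying $s$ to the isotopy gives a null-homotopy of $s(f)$. This proves injectivity.

For joins, work on $D^m\times S(W\oplus W')\times\mathbb R^k$. Fix $(u,w')$ and apply $\hat h_{u/|(w,tw')|}$ to $(w,x)$. This moves points by at most a constant times $|w|$, so it extends by the identity over $w=0$. It is an isotopy from $\gamma(h)*W'$ at $t=0$ to $\gamma(h*W')$ at $t=1$. ∎

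## 4. Counting ranks

Fix $m\ge0$ and put $n=m+1$. Let $\varepsilon=1$ if $4\mid n$, and $\varepsilon=0$ otherwise. Call $W$ *admissible* if it contains every nontrivial irreducible representation at least $n+6$ times, and $d=\dim W$ satisfies
$$d\text{ is odd}\quad(\text{if }p=2),\qquad n+d\equiv2\text{ or }3\pmod 4\quad(\text{if }p\text{ is odd}).$$
Admissible representations are cofinal, and $\pi_mO_G(W)=\pi_mO'$ for each of them.

**Lemma 3.** *For admissible $W$, we have $\Gamma^0_m(W)_{\mathbb Q}\cong\Gamma_m(W)_{\mathbb Q}$, and there is an exact sequence*
$$0\to L^s_{n+d}(\mathbb ZG,\omega)_{\mathbb Q}\to\Gamma^0_m(W)_{\mathbb Q}\to\mathbb Q^\varepsilon\to0.$$
*Thus $\Gamma_m(W)$ has rank $r+\varepsilon$ if $p$ is odd and $n$ is even, and rank $\varepsilon$ otherwise.*

For $m=0$, where the groups need not be abelian, the assertion is that they are torsion.

*Proof.* Take $M=SW/G$ in (B). By the bounded $s$-cobordism theorem, a structure is represented by a self-equivalence of $I\times D^m\times M\times\mathbb R^k$ that is the identity on the bottom and sides and a homeomorphism on the top. Lifting to the universal cover and restricting to the top gives the middle map in the usual exact sequence
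$$\pi_n\mathcal F\to\mathcal S^k_n\to\Gamma^k_m(W)\to\pi_m\mathcal F.\tag{3}$$
Here $\mathcal F$ is the space of bounded $G$-homotopy equivalences of $SW\times\mathbb R^k$. Straight-line homotopies in $\mathbb R^k$ reduce it to the space of $G$-homotopy equivalences of $SW$.

We claim that $\pi_i\mathcal F$ is finite for $i\le n$. For $i=0$ this is the equivariant Hopf theorem: $G$-self-maps of $SW$ are classified by degree. For $i>0$, regard such maps as sections of an $S^{d-1}$-bundle over $M$. Obstruction theory builds $\pi_i\mathcal F$ from subquotients of the twisted cohomology groups $H^b(M;\pi_{b+i}S^{d-1})$, $0\le b\le d-1$. Since $b+i<2d-3$, the coefficients are finite unless $b+i=d-1$. In that case $0<b<d-1$, and the group is finite by transfer to $SW$.

So $\mathcal S_n^k\to\Gamma_m^k(W)$ is a rational isomorphism. The rational cohomology of $M$ lies in degree $0$ if $p=2$, and in degrees $0$ and $d-1$ if $p$ is odd. Admissibility therefore gives $(\mathcal N_n)_{\mathbb Q}=\mathbb Q^\varepsilon$. Each of the two outer maps in (1) has torsion source or target:

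- if $p=2$, both $L$-groups are torsion, since $M$ is non-orientable;
- if $p$ is odd and $n$ is even, $\mathcal N_{n+1}$ and $L_{n+d-1}$ are torsion;
- if $p$ and $n$ are odd, $L_{n+d}$ and $\mathcal N_n$ are torsion.

Thus (1) gives the short exact sequence for every $k$. By (B), increasing $k$ is a rational isomorphism on its two ends, and hence on its middle term. The ranks come from (C). ∎

## 5. Two invariants

In this section $p$ is odd, $n=2\ell$, and $W$ is admissible.

Let $f$ represent an element of $\Gamma^0_m(W)$. Its cone restricts to a homeomorphism of $D^m\times DW$ that is the identity over $\partial D^m$. Embed $D^m$ in $S^m=\partial D^n$, extend by the identity, and form
$$N_f=(D^n\times DW)\cup_{\hat f}(D^n\times DW),\qquad E_f=\partial N_f=(D^n\times SW)\cup_f(D^n\times SW).$$
Orient these $G$-manifolds by their first halves. The fixed set of $N_f$ is $S^n$, and its inclusion is a homotopy equivalence. Since $d>n+1$, a unique class $\beta_f\in H_n(E_f)$ maps to $[S^n]\in H_n(N_f)$. Define
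$$\rho(f)=\rho(E_f),\qquad P(f)=\langle p_{n/4}(E_f),\beta_f\rangle=\langle p_{n/4}(N_f),[S^n]\rangle,$$
with $P=0$ if $4\nmid n$.

**Lemma 4.** *The functions $\rho$ and $P$ are homomorphisms on $\Gamma^0_m(W)$, with the following properties.*

*(a) If $f$ is the image of $\theta\in L^s_{n+d}(\mathbb ZG)$, then $\rho(f)=\pm\operatorname{sign}(g,\theta)$ and $P(f)=0$.*

*(b) If $4\mid\dim W'$, then $\rho(f*W')=-\rho(SW')\rho(f)$ and $P(f*W')=P(f)$. Moreover $\rho(SW')\ne0$.*

*(c) If $f$ is the graph of the clutching function of a $G$-vector bundle $\xi=\bigoplus_a\xi_a$ over $S^n$ with fibre $W$, then $P(f)=\langle p_{n/4}(\xi),[S^n]\rangle$ and*
$$\rho(f)=C\sum_{a=1}^rc_a\langle \mathrm{ch}_\ell(\xi_a),[S^n]\rangle,\qquad c_a=\csc^{(\ell-1)}(2\pi a/p).$$
*Here $C\neq0$ is independent of $\xi$, and the superscript denotes a derivative.*

*Proof.* A concordance from $f$ to $f'$ identifies $(E_f,\beta_f)$ with $(E_{f'},\beta_{f'})$, so both functions are well defined.

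For additivity, glue $E_f\times I$ to $E_{f'}\times I$ by identifying the second half of $E_f\times1$ with the first half of $E_{f'}\times1$. This gives a free cobordism from $E_f\sqcup E_{f'}$ to $E_{f'f}$, in which $\beta_{f'f}=\beta_f+\beta_{f'}$. So $P$ is additive. Up to homotopy, the cobordism consists of three copies of $D^n\times SW$ glued along their boundaries. Its homology thus lies in degrees $0,n,d-1,n+d-1$. None of these is $(n+d)/2$, so its $g$-signature vanishes and $\rho$ is additive.

(a) Realize $\theta$ by a normal cobordism, relative to the boundary, starting at the identity of $D^n\times M$. Glue on the product cobordism of a second copy of $D^n\times M$, and pass to universal covers. By the description of (3), the result is a free normal cobordism from $S^n\times SW$ to $E_f$.

Its intersection form is that of $\theta$, because $S^n\times SW$ has no homology in degree $(n+d)/2$. Also $\rho(S^n\times SW)=0$, as one sees from $D^{n+1}\times SW$. This gives $\rho(f)$. The normal map shows that $E_f$ is stably parallelizable, so $P(f)=0$.

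(b) The gluing map of $N_{f*W'}$ is $\hat f\times\mathrm{id}$. Hence
$$N_{f*W'}=\{|w|^2+|w'|^2\le1\}\subset N_f\times DW'.$$
This gives the formula for $P$.

Using (D), cap off $\nu$ copies of $N_f$ and $\nu'$ copies of $DW'$ by free manifolds, obtaining closed manifolds $X$ and $X'$. Neither $N_f$ nor $DW'$ has middle-dimensional homology, so
$$\operatorname{sign}(g,X)=-\nu\rho(f),\qquad\operatorname{sign}(g,X')=-\nu'\rho(SW').$$
By the inclusion above, $X\times X'$ consists of $\nu\nu'$ copies of $N_{f*W'}$ capped off by a free manifold. So its $g$-signature is $-\nu\nu'\rho(f*W')$, and multiplicativity gives the formula for $\rho$. By (2), $\pm\rho(SW')$ is a product of numbers $\coth(\pi ia/p)$. These are nonzero because $p$ is odd.

(c) Here $E_f$ is the sphere bundle of $\xi$, which gives $P(f)$. Capping off copies of the disc bundle smoothly shows that $\pm\rho(f)$ equals (2) with $F=S^n$. Now
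$$\frac{d}{dy}\log\coth(y+\pi ia/p)=2i\csc(2\pi a/p-2iy).$$
So the degree-$n$ part of the logarithm of the product in (2) is $-(-2i)^\ell\sum_ac_a\,\mathrm{ch}_\ell(\xi_a)$. Products of positive-degree classes vanish on $S^n$, and the constant term of the product in (2) is nonzero. Exponentiating gives the formula. ∎

**Proposition 5.** *The map $\Gamma^0_m(W)_{\mathbb Q}\to(\pi_mA)_{\mathbb Q}$ is an isomorphism. This space has dimension $r+\varepsilon$, and $(\rho,P)$ is injective on it.*

*Proof.* If $4\mid n$, then $P\ne0$ by Lemma 4(c), since a generator of $\pi_nBU$ has nonzero Pontryagin class. So in all cases the kernel of $P$ on $\Gamma_m^0(W)_{\mathbb Q}$ has dimension $r$. By Lemmas 3 and 4(a), this kernel is $L^s_{n+d}(\mathbb ZG)_{\mathbb Q}$, on which $\rho$ is injective by (C). Hence $(\rho,P)$ is injective.

By Lemma 4(b), the join maps between admissible representations are therefore rationally injective. All these groups have rank $r+\varepsilon$, so the join maps are rational isomorphisms. Now apply Lemma 2. ∎

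## 6. The cosecants

**Lemma 6** (Ewing). *Let $p$ be odd. The space of rational linear relations among $c_1,\dots,c_r$ is zero if $\ell\ge2$, and is isomorphic to $\mathcal E_p$ if $\ell=1$.*

*Proof.* Define $c_a$ by the same formula for all $a\in\mathbb F_p^\times$, so that $c_{-a}=(-1)^\ell c_a$. Differentiating $\csc z=2i/(e^{iz}-e^{-iz})$ shows that $c_a=i^\ell\Theta(\zeta^a)$ for a rational function $\Theta$ over $\mathbb Q$.

The embeddings $\zeta\mapsto\zeta^b$ identify $\mathbb Q(\zeta)\otimes\mathbb C$ with $\mathbb C^{p-1}$. So the dimension of the rational span of the $c_a$ is the rank of the matrix $(c_{ab})_{a,b\in\mathbb F_p^\times}$. By Fourier analysis on $\mathbb F_p^\times$, this rank is the number of characters $\chi$ with $\sum_a\chi(a)c_a\ne0$. Only the $r$ characters with $\chi(-1)=(-1)^\ell$ can contribute.

Differentiate $\csc z=\sum_{k\in\mathbb Z}(-1)^k/(z+k\pi)$ and put $b=2a+kp$. Since $p$ is odd, this gives
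$$c_a=K\sum_{b\equiv2a\ (p)}\frac{(-1)^b}{b^{\ell}},\qquad K=(-1)^{\ell-1}(\ell-1)!\,(p/\pi)^\ell.$$
For $\chi(-1)=(-1)^\ell$ it follows that
$$\chi(2)\sum_a\chi(a)c_a=2K\sum_{b\ge1}\frac{(-1)^b\chi(b)}{b^\ell}=2K\big(2^{1-\ell}\chi(2)-1\big)L(\ell,\chi).$$
We have $L(\ell,\chi)\ne0$, by the Euler product if $\ell\ge2$ and by Dirichlet's theorem if $\ell=1$. So the sum vanishes exactly when $\ell=1$ and $\chi(2)=1$.

It remains to count the odd characters that are trivial on $\langle2\rangle$. If $\tau$ is even, then $-1\in\langle2\rangle$ and there are none. If $\tau$ is odd, they are half of the $(p-1)/\tau$ characters of $\mathbb F_p^\times/\langle2\rangle$. ∎

## 7. Proof of the theorem

Write $T=TOP/O$. The sphere $S^V$ is obtained from its fixed set $S^j$ by attaching finitely many free cells. A free $0$-cell does not change $[-,T]^G$, since $T$ is connected. If $X'=X\cup(G\times D^i)$ with $i\ge1$, the restriction fibration gives an exact sequence
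$$\pi_iT\to[X',T]^G\to[X,T]^G\to\pi_{i-1}T.$$
Its maps respect Whitney sum, and its outer groups are finite by (A). Hence $[S^V,T]^G_{\mathbb Q}\cong\pi_j(TOP_G/O_G)_{\mathbb Q}$.

The homotopy sequence of $TOP_G/O_G\to BO_G\to BTOP_G$, together with the splitting at the start of §3, now gives
$$0\to\operatorname{coker}J_j\to[S^V,T]^G_{\mathbb Q}\to\ker J_{j-1}\to0,\tag{4}$$
where $\ker J_{-1}=0$.

**The case $p=2$.** Here $O'=O$. Forgetting the action maps $A$ to $TOP$, so $J_m$ is injective by (A). Its source has dimension $\varepsilon$. By Lemmas 2 and 3, its target is a directed colimit of spaces of dimension $\varepsilon$, so it has dimension at most $\varepsilon$. Thus every $J_m$ is an isomorphism, and the middle term of (4) vanishes.

**The case of odd $p$.** Here $O'=U^r$. For even $m$, the source of $J_m$ vanishes by Bott periodicity, and the target vanishes by Lemmas 2 and 3.

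For $m=2\ell-1$, the source is $\mathbb Q^r$, with coordinates $\langle\mathrm{ch}_\ell(\xi_a),[S^{2\ell}]\rangle$. The target has dimension $r+\varepsilon$ by Proposition 5.

- If $\ell\ge2$, then $\rho\circ J_m$ is injective by Lemmas 4(c) and 6. So $\ker J_m=0$. The cokernel is $\mathbb Q$ if $m\equiv3\pmod4$, and zero otherwise.
- If $\ell=1$, then $\varepsilon=0$ and $P=0$, so $\rho$ is injective. Hence $\ker J_1=\ker(\rho\circ J_1)\cong\mathcal E_p$ by the same lemmas. The source and target have equal dimension, so $\operatorname{coker}J_1\cong\mathcal E_p$ as well.

Substituting in (4) gives $\mathcal E_p$ for $j=1,2$, gives $\mathbb Q$ for $j\equiv3\pmod4$, and gives $0$ otherwise. ∎

The answer is the same for unbased homotopy classes. They differ by the summand $\pi_0(TOP_G/O_G)$, which is torsion by the case $j=0$.
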